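\documentclass[reprint,twocolumn,nofootinbib,aps,prd]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\newcommand{\onbb}{0\nu\beta\beta}
\newcommand{\gev}{~\text{GeV}}
\newcommand{\tev}{~\text{TeV}}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{Lepton Number Violation beyond the Reach of $\onbb$ Decay:\\
a Charge-Blind Test with Long-Lived Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We determine when a long-lived fermion $F\to ejj$ at the LHC can reveal lepton number violation that $\onbb$ decay cannot. For a gauge singlet with arbitrary dimension-6 four-fermion couplings, we derive a sharp lower bound on the half-life induced by $F$ in terms of its mass and partial width. We then show that the decay distribution, summed over the identities of the three daughters, is the same for all couplings. It gives the fraction of lepton-number-violating events from three directions alone, without charges, energies or particle identification, and no lepton-number-conserving theory in this class can imitate a Majorana fermion. At parton level, a median 95\% C.L. test requires about 27 events for unknown couplings, and 5 events if $F$ couples through a scalar doublet.
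\end{abstract}

\maketitle

\section{Introduction}

Lepton number is an accidental symmetry of the Standard Model (SM) Lagrangian, and many explanations of neutrino mass break it. If the lepton-number-violating (LNV) interactions lie near the TeV scale, they can both induce neutrinoless double beta ($\onbb$) decay~\cite{Prezeau,Master} and produce new particles at the Large Hadron Collider (LHC).

Li, Ramsey-Musolf, Su and Vasquez~\cite{LRSV} examined the case in which one of these is a long-lived particle (LLP). They used a simplified model~\cite{Peng} with a scalar doublet $S$ and a Majorana singlet $F$. They found that searches for $pp\to S^\pm\to e^\pm F$, $F\to e^\pm jj$ at ATLAS/CMS and MATHUSLA reach couplings too small for ton-scale $\onbb$-decay experiments. Related studies treat individual effective operators~\cite{deVries20,Beltran}, active-sterile mixing~\cite{Bolton} and the left-right symmetric model~\cite{deVries24}.

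The result of Ref.~\cite{LRSV} has two limitations. It concerns one model. Moreover, as its authors note, the LLP signal demonstrates lepton number violation only if the charge of the displaced electron is measured. MATHUSLA records neither charges nor energies~\cite{Curtin,Barron}, and the far-detector LNV search proposed in Ref.~\cite{Mao} calls for upgraded instruments.

Spin correlations are a known alternative. They separate Dirac from Majorana fermions once the interaction is specified~\cite{Han12,Balantekin,Tastet,Blondel,Han22}. The most general analysis we know of is that of de Gouv\^ea, Fox, Kayser and Kelly~\cite{dGFKK}, who allowed arbitrary four-fermion interactions. They concluded that decay distributions can exclude the Majorana hypothesis, but cannot exclude the Dirac hypothesis without independent information about the interaction. Establishing lepton number violation requires the latter.

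We remove both limitations. First, we find the boundary of the $\onbb$-decay reach in the mass-lifetime plane for all dimension-6 four-fermion couplings at once. Second, we show that for $F\to ejj$ the missing information is supplied by SM gauge invariance. The distribution of the three unlabeled daughters is then universal, so a single test rejects every lepton-number-conserving theory in the class. The test uses only directions, and no charge-blind test has greater worst-case power. In the simplified model, it attains a median 95\% confidence level (C.L.) wherever the three-event criterion of Ref.~\cite{LRSV} is met. All results are analytic, and the event counts assume ideal reconstruction.

\section{Effective interactions and \texorpdfstring{$\onbb$}{0vbb} decay}
\label{sec:dbd}

Let $F$ be a gauge singlet with $m_F\gg\Lambda_{\rm QCD}$. It is either a Majorana fermion or a Dirac fermion with lepton number $L=1$. Every gauge-invariant, baryon-number-conserving operator of dimension 6 that is linear in a right-handed singlet assigns $L=1$ to that singlet~\cite{LiaoMa,Dekens}. In a theory that conserves $L$, these operators can therefore contain $F_R$ but not $(F_L)^c$. For a Majorana fermion the two fields coincide. In either case the general contact interaction with $e$, $u$ and $d$ is $\bar JF_R+\text{h.c.}$, with~\cite{Dekens}
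\begin{align}
\label{eq:J}
\bar J={}&\bar e_L\,(c_1\,\bar u_Ld_R+c_2\,\bar u_Rd_L)
+c_T\,\bar e_L\sigma_{\mu\nu}\,(\bar u_L\sigma^{\mu\nu}d_R)\nn\\
&+\bar e_R\gamma_\mu\,(c_3\,\bar u_R\gamma^\mu d_R+c_4\,\bar u_L\gamma^\mu d_L)\;.
\end{align}
The five coefficients are arbitrary complex numbers, defined at $\mu=m_F$. The model of Ref.~\cite{LRSV}, with couplings $g_Q\bar QSd_R+g_L\bar L\tilde SF$, gives only $c_1$, with $|c_1(m_S)|=g_Lg_Q/m_S^2$. Leptoquarks and right-handed currents populate the other terms.

We assume that the mediators are much heavier than $F$.\footnote{The coefficient $c_4$ arises from $W$ exchange, so it is included only for $m_F\ll m_W$.} We neglect the daughter masses, dipole operators, operators of higher dimension and, like Ref.~\cite{LRSV}, active-sterile mixing. We return to mixing in Sec.~\ref{sec:llp}.

Label the daughters in $F\to e^-u\bar d$ by $1,2,3$. Let $[ab]$ be the antisymmetric product of right-handed two-component spinors, and define
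\begin{align}
A_1=[F1][23],\quad A_2=[F2][31],\quad A_3=[F3][12]\;.
\end{align}
The Schouten identity reads $A_1+A_2+A_3=0$. If $F$ has momentum $p$ and spin vector $s$, then $|[Fi]|^2=p_i\cdot(p+m_Fs)$ and $|[jk]|^2=2p_j\cdot p_k$. In the rest frame of $F$, with $x_i=2E_i/m_F$ and directions $\bm n_i$,
\begin{align}
\label{eq:Ai}
|A_i|^2=\tfrac12m_F^4\,x_i(1-x_i)\,(1-\bm n_i\cdot\bm s)\;.
\end{align}

Equation~\eqref{eq:J} leads to four helicity configurations, which do not interfere. After Fierz rearrangement their amplitudes are, up to overall phases,
\begin{align}
c_1A_1\pm4c_T(A_2-A_3),\quad c_2A_1,\quad 2c_3A_3,\quad 2c_4A_2\;.
\end{align}
The sign is a convention that drops out below. Exchanging the two quark momenta sends $A_1\to-A_1$ and $A_2\leftrightarrow-A_3$, so averaging over this exchange removes the $c_1c_T^*$ term. The Schouten identity gives $|A_2-A_3|^2=2|A_2|^2+2|A_3|^2-|A_1|^2$. Including color, the averaged rate is therefore governed by
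\begin{align}
\label{eq:M2}
\sum|\mathcal M|^2&=3\left[\omega_e|A_1|^2+\omega_q\left(|A_2|^2+|A_3|^2\right)\right],\\
\omega_e&=|c_1|^2+|c_2|^2-16|c_T|^2\;,\nn\\
\omega_q&=32|c_T|^2+2|c_3|^2+2|c_4|^2\;.\nn
\end{align}
The decay to $e^+\bar ud$ proceeds through the conjugate operator and follows from $\bm s\to-\bm s$.

With $d\Gamma=m_F\sum|\mathcal M|^2dx_1dx_2/(256\pi^3)$, each $|A_i|^2$ integrates to $m_F^5/(6144\pi^3)$. For a Majorana fermion, the two charge modes add up to
\begin{align}
\label{eq:width}
\Gamma_{ejj}&=\frac{B}{\tau}=\frac{m_F^5\,\|c\|^2}{1024\pi^3}\;,\\
\|c\|^2&\equiv|c_1|^2+|c_2|^2+48|c_T|^2+4|c_3|^2+4|c_4|^2\;,\nn
\end{align}
where $\tau$ is the lifetime, $B$ is the branching ratio, and $\|c\|^2=\omega_e+2\omega_q$.\footnote{In the simplified model, SU(2) invariance makes the $\nu d\bar d$ and $eud$ widths equal, so $B=1/2$. Reference~\cite{LRSV} uses $2/3$.}

Integrating out a Majorana $F$ gives $\bar JC\bar J^T/(2m_F)$, up to an overall sign~\cite{Dekens}. We write it as $v^{-5}\sum_{i,X}C_{iX}O_i\,\bar e_XC\bar e_X^T$, $X=L,R$, in the basis of Ref.~\cite{Master}. There $O_2=(\bar u_Rd_L)^2$ and $O_4=(\bar u_L\gamma^\mu d_L)(\bar u_R\gamma_\mu d_R)$, their color-mixed partners are $O_3$ and $O_5$, and primes denote parity conjugates. The Fierz identities $(\bar u_Ld_R)(\bar u_Rd_L)=-O_5/2$ and $(\bar u_L\sigma^{\mu\nu}d_R)^2=-4O_2'-8O_3'$ give, in units of $v^5/(2m_F)$,
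\begin{align}
C_{2L}'&=c_1^2+16c_T^2\;,& C_{3L}'&=32c_T^2\;,\qquad C_{2L}=c_2^2\;,\nn\\
C_{5L}&=-c_1c_2\;,& C_{4R}&=-2c_3c_4\;.
\end{align}
The other induced operators have no non-derivative $\pi\pi ee$ vertex and are chirally suppressed~\cite{Prezeau,Master}.

As in Ref.~\cite{LRSV}, we keep the leading pion exchange. For either electron chirality alone, the rate is $g_A^4G_{01}|\mathcal A_X|^2$, with~\cite{Master}
\begin{align}
\mathcal A_X=-\frac{\mathcal M_{PS}}{2m_ev}\Big[\sum_{i=2,3}g_i(C_{iX}+C'_{iX})-\sum_{i=4,5}g_iC_{iX}\Big].
\end{align}
At $\mu=2\gev$ the low-energy constants are $(g_2,g_3,g_4,g_5)=(2.0,-0.62,-1.9,-8.0)\gev^2$~\cite{Nicholson,Master}. The pairs $(C_2,C_3)$ and $(C_4,C_5)$ obey $dC/d\ln\mu=\alpha_s\gamma C/(4\pi)$, with~\cite{Master}
\begin{align}
\gamma_{23}=\frac43\begin{pmatrix}-7&4\\1&8\end{pmatrix},\qquad
\gamma_{45}=\begin{pmatrix}2&0\\-6&-16\end{pmatrix}.
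\end{align}
We absorb this evolution into constants $\hat g_i$ that multiply $C_i(m_F)$. For five flavors and $\eta=\alpha_s(2\gev)/\alpha_s(m_F)$, they are, in GeV$^2$,
\begin{align}
\label{eq:ghat}
\hat g_2&=2.006\,\eta^{0.631}-0.006\,\eta^{-0.718}\;,\nn\\
\hat g_3&=-0.526\,\eta^{0.631}-0.094\,\eta^{-0.718}\;,\nn\\
\hat g_4&=0.77\,\eta^{-3/23}-2.67\,\eta^{24/23}\;,\nn\\
\hat g_5&=-8.0\,\eta^{24/23}\;.
\end{align}
With $\mathcal A_0=|\mathcal M_{PS}|v^4/(4m_em_F)$, the amplitudes become
\begin{align}
|\mathcal A_L|&=\mathcal A_0\left|\hat g_2(c_1^2+c_2^2)+\hat g_5c_1c_2+16(\hat g_2+2\hat g_3)c_T^2\right|,\nn\\
|\mathcal A_R|&=\mathcal A_0\left|2\hat g_4c_3c_4\right|.
\end{align}

Applying $2|ab|\le|a|^2+|b|^2$ to the two cross terms gives $|\mathcal A_L|+|\mathcal A_R|\le\mathcal A_0\,G\,\|c\|^2$, where
\begin{align}
G=\max\left\{|\hat g_2|+\tfrac12|\hat g_5|,\ \tfrac13|\hat g_2+2\hat g_3|,\ \tfrac14|\hat g_4|\right\}.
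\end{align}
By Eq.~\eqref{eq:ghat}, the first entry is the largest for all $\eta\geq1$. By the triangle inequality, the total rate is at most $g_A^4G_{01}(|\mathcal A_L|+|\mathcal A_R|)^2$. Eliminating $\|c\|^2$ with Eq.~\eqref{eq:width}, we obtain our first result:
\begin{align}
\label{eq:bound}
\frac1{T_{1/2}^{0\nu}}\le g_A^4G_{01}
\left[\frac{256\pi^3v^4\,G\,|\mathcal M_{PS}|}{m_e\,m_F^6}\,\frac B\tau\right]^2 .
\end{align}
No coupling or mediator mass appears. The constant cannot be lowered, since the pseudoscalar choice $c_1=-c_2$, $c_T=c_3=c_4=0$ gives equality. In the simplified model, equality holds with $G$ replaced by $\hat g_2$.

For $^{136}$Xe we use the inputs of Ref.~\cite{LRSV}: $v=246\gev$, $g_A=1.271$, $G_{01}=1.5\times10^{-14}~\text{yr}^{-1}$ and $\mathcal M_{PS}=-0.44$.\footnote{Here $\mathcal M_{PS}=\frac12M^{AP}_{sd}+M^{PP}_{sd}$, summed over Gamow-Teller and tensor parts. The central values of the two recent \textit{ab initio} calculations in Ref.~\cite{Todd} give $-0.41$ and $-0.45$.} Then
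\begin{align}
\label{eq:ell}
T_{1/2}^{0\nu}&\ge10^{28}~\text{yr}\left(\frac{c\tau}{B\,\ell_*}\right)^2,\nn\\
\ell_*&=98~\text{m}\;\frac{G}{\text{GeV}^2}\left(\frac{10\gev}{m_F}\right)^6 .
\end{align}
Whatever its couplings, an $F$ with $c\tau>\ell_*$ lies beyond a ton-scale sensitivity of $10^{28}$~yr. Table~\ref{tab:ell} lists $\ell_*$.

\begin{table}[t]
\caption{The proper decay length above which $F$ exchange gives $T^{0\nu}_{1/2}>10^{28}$~yr, for $\alpha_s(2\gev)=0.30$. The last column uses $G\to\hat g_2$ and $B=1/2$.}
\label{tab:ell}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$m_F$ [GeV]&$\alpha_s(m_F)$&$G$ [GeV$^2$]&$\ell_*$&Simplified model\\ \hline
10&0.178&9.7&950 m&140 m\\
30&0.142&11.9&1.6 m&0.2 m\\
50&0.130&13.0&8.1 cm&1.1 cm\\
100&0.116&14.4&1.4 mm&0.18 mm
\end{tabular}
\end{ruledtabular}
\end{table}

The bound concerns $F$ exchange only, and its numerical constant has leading-logarithmic, pion-exchange accuracy. Renormalization requires two-nucleon contact terms of unknown size at the same chiral order~\cite{Master}. These leave the amplitude quadratic in the couplings, so they would change the constant but not the form of Eq.~\eqref{eq:bound}.

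\section{Collider tests with a long-lived \texorpdfstring{$F$}{F}}
\label{sec:llp}

We now show how lepton number violation can be established without measuring any charge. We take $F$ to be produced together with a lepton, through an interaction that is also linear in $F_R$. The vertex containing $F_R^\dagger$ creates an antilepton and an $F$ with helicity polarization $P$. The conjugate vertex creates a lepton and an $\bar F$ (identical to $F$ in the Majorana case) with polarization $-P$.

The two helicity components of a right-handed spinor are proportional to $\sqrt{E_F\pm|\bm p|}$, so hard production generically gives $P=1-\mathcal O(m_F^2/E_F^2)$. For a scalar parent the result is exact. The squared amplitude is proportional to $k\cdot(p+m_Fs)$, where $k$ is the momentum of the prompt antilepton. Hence $F$ is fully polarized opposite to $\bm k$ in its rest frame, and
\begin{align}
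P=\frac{\beta-\cos\chi}{1-\beta\cos\chi}\;.
\end{align}
Here $\beta$ is the velocity of $F$ and $\chi$ is its laboratory angle to $\bm k$. In particular, $P\ge\beta$ for $\chi\ge90^\circ$. Below, $P$ denotes the average over the sample.

Let $f$ be the fraction of events that violate lepton number, so that $f=0$ for a Dirac fermion and $f=1/2$ for a single Majorana fermion. Let $\theta_i$ be the rest-frame angle of daughter $i$ to the flight direction. Transverse polarization drops out when we average over the overall azimuth about this direction.

Conjugating the production vertex reverses the spin, and conjugating the decay vertex reverses $\bm s$ in Eq.~\eqref{eq:Ai}. Both lepton-number-conserving chains therefore carry the factor $1-P\cos\theta_i$, and both LNV chains carry $1+P\cos\theta_i$. Their sum carries $1-\kappa\cos\theta_i$, with
\begin{align}
\kappa=P\,(1-2f)\;.
\end{align}

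Now discard the identities of the daughters. Averaging Eq.~\eqref{eq:M2} over cyclic permutations of the momenta gives $\|c\|^2\sum_i|A_i|^2$, and the couplings cancel on normalization. This is our second result: \emph{for every choice of the couplings in Eq.~\eqref{eq:J}, the tree-level distribution of the unlabeled daughters is}
\begin{align}
\label{eq:law}
\frac{d\Gamma}{\Gamma}&=2W\,(1+\kappa\,\xi)\,d\Phi\;,\qquad W=\sum_ix_i(1-x_i)\;,\nn\\
\xi&=-\frac1W\sum_ix_i(1-x_i)\cos\theta_i\;.
\end{align}
Here $d\Phi$ is three-body phase space normalized to unity, and $|\xi|\le1$. The variable $\xi$ plays the role of the optimal observable of $\tau$ polarimetry~\cite{Davier}.

To see that the asymmetry does not vanish, write $\xi=-\bm h\cdot\hat{\bm z}$, with $\bm h=\sum_ix_i(1-x_i)\bm n_i/W$. At $\kappa=0$ the orientation of the event is isotropic, so $\xi$ is symmetric about zero. For any $\kappa$ it follows that
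\begin{align}
\label{eq:moments}
\langle\xi\rangle=\kappa I\;,\qquad\langle\xi^2\rangle=I\equiv\tfrac13\langle|\bm h|^2\rangle\;.
\end{align}
Set $y_i=1-x_i$, so that $\sum_iy_i=1$, and let $e_2=\sum_{i<j}y_iy_j$ and $e_3=y_1y_2y_3$. Then $W=2e_2$ and $x_ix_j(1-\bm n_i\cdot\bm n_j)=2y_k$, which give
\begin{align}
|\bm h|^2=1-\frac{3e_3}{e_2^2}\;,\qquad I=\frac13-4\,\overline{e_3/e_2}\;.
\end{align}
The bar denotes the flat average over the Dalitz triangle.

This average has a closed form. For independent unit exponential variables $Y_i$, the ratios $Y_i/\sum_jY_j$ are uniform on the triangle and independent of $\sum_jY_j$, whose mean is 3. Also $\langle e^{-u^2/(4Y)}\rangle=uK_1(u)\equiv H$, with $K_n$ the modified Bessel functions. Therefore
\begin{align}
3\,\overline{e_3/e_2}=\Big\langle\Big(\sum_iY_i^{-1}\Big)^{-1}\Big\rangle=\frac12\int_0^\infty uH^3\,du\;.
\end{align}
Define $b_n=\int_0^\infty u^nK_0^3\,du$, and use $H'=-uK_0$ and $K_0'=-H/u$. Integrating the derivatives of $u^{n+1}K_0^3$, $u^2HK_0^2$ and $u^2H^2K_0$ gives, in turn,
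\begin{align}
\textstyle\int u^nHK_0^2\,du&=\tfrac13(n+1)\,b_n\;,\nn\\
\textstyle\int uH^2K_0\,du&=\tfrac23b_1-\tfrac12b_3\;,\nn\\
\textstyle\int uH^3\,du&=\tfrac13(4b_1-11b_3)\;.
\end{align}
The required moments are $b_1=\frac34L_{-3}(2)$ and $b_3=L_{-3}(2)-\frac23$~\cite{Bailey}, where $L_{-3}(2)=\sum_{n\ge0}[(3n+1)^{-2}-(3n+2)^{-2}]=0.781302\ldots$. Thus
\begin{align}
\label{eq:I}
I=\frac{48L_{-3}(2)-35}{27}\simeq0.0927\;.
\end{align}
Every lepton-number-conserving theory in our class predicts $\langle\xi\rangle=0.0927\,P$, while a Majorana fermion gives zero. No tuning of the magnitudes or phases in Eq.~\eqref{eq:J} narrows this gap.

The variable $\xi$ can be obtained from directions alone. Our construction extends the geometric boost measurement of Curtin and Peskin~\cite{Curtin} to the full three-body kinematics. Let $(\vartheta_i,\varphi_i)$ be the laboratory angles of the three prongs about the line from the interaction point to the decay vertex, and define
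\begin{align}
\bm t_i=\tan(\vartheta_i/2)\,(\cos\varphi_i,\sin\varphi_i)\;.
\end{align}
A massless momentum with $p_i^\pm=E_i\pm p_{iz}$ satisfies $\bm p_{i\perp}=p_i^+\bm t_i$ and $p_i^-=p_i^+|\bm t_i|^2$. The fractions $z_i=p_i^+/p^+$ therefore obey $\sum_iz_i=1$ and $\sum_iz_i\bm t_i=0$. They are the barycentric coordinates of the origin in the triangle with vertices $\bm t_i$:
\begin{align}
\label{eq:z}
z_1=\frac{\bm t_2\times\bm t_3}{\bm t_1\times\bm t_2+\bm t_2\times\bm t_3+\bm t_3\times\bm t_1}\quad\text{and cyclic.}
\end{align}
The triangle degenerates only on a set of measure zero. The velocity and the fractions $\bar z_i=p_i^-/p^-$ follow from
\begin{align}
\frac{1-\beta}{1+\beta}=\sum_jz_j|\bm t_j|^2\;,\qquad
\bar z_i=\frac{z_i|\bm t_i|^2}{\sum_jz_j|\bm t_j|^2}\;.
\end{align}
Both sets of fractions are invariant under boosts along the flight direction. In the rest frame $p^\pm=m_F$, so $x_i=z_i+\bar z_i$ and $x_i\cos\theta_i=z_i-\bar z_i$. Substituting in Eq.~\eqref{eq:law},
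\begin{align}
\label{eq:xi}
\xi=\frac{\sum_i(z_i^2-\bar z_i^2)}{2-\sum_i(z_i+\bar z_i)^2}\;.
\end{align}
No small-angle approximation has been made, and $m_F$ need not be known.

We turn to the number of events $N$ needed to reject lepton number conservation. Consider $D=\sum_{n=1}^N\text{artanh}(P\xi_n)$. For a Majorana fermion, $D$ is symmetric and has median zero. For $f=0$, Markov's inequality and then Jensen's inequality give
\begin{align}
\label{eq:chernoff}
\text{Prob}(D\le0)&\le\langle e^{-D}\rangle_{\kappa=P}
=\Big\langle\sqrt{1-P^2\xi^2}\Big\rangle_{\kappa=0}^N\nn\\
&\le(1-P^2I)^{N/2}\;.
\end{align}
This bounds the median $p$-value for every $N$ and all couplings. A lower limit on $P$ can be used in place of $P$, because a larger polarization only reduces $\langle e^{-D}\rangle$. The bound is conservative. The Gaussian approximation for $\sum_n\xi_n$, with the moments in Eq.~\eqref{eq:moments}, gives the median significance
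\begin{align}
\label{eq:Z}
Z\simeq\sqrt{NP^2I/(1-P^2I)}\;.
\end{align}
Both are evaluated in Table~\ref{tab:N}.

Energy measurements and electron identification cannot improve the worst case. Choose couplings with $\omega_e=\omega_q$, for example $|c_2|^2=2|c_3|^2$ with the others zero. Equation~\eqref{eq:M2} is then already symmetric in the three daughters. The electron label carries no information, and the likelihood ratio of the two hypotheses is $\prod_n(1+P\xi_n)$. By the Neyman-Pearson lemma, the test based on this ratio is the most powerful one for these couplings. By Eq.~\eqref{eq:law}, it has the same level and power for all other couplings. It therefore has the greatest worst-case power of any test of the decay kinematics that is blind to charge and quark flavor.

\begin{table}[t]
\caption{Number of reconstructed $F\to ejj$ decays for which a Majorana fermion leads to rejection of lepton number conservation in at least half of the experiments. Tests are one-sided, with $P=1$, uniform efficiency and no background.}
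\label{tab:N}
\begin{ruledtabular}
\begin{tabular}{lccc}
&95\% C.L.&$3\sigma$&$5\sigma$\\ \hline
Any couplings, estimate \eqref{eq:Z}&27&89&245\\
Any couplings, guaranteed by \eqref{eq:chernoff}&62&136&310\\
Scalar couplings, exact&5&15&42
\end{tabular}
\end{ruledtabular}
\end{table}

Fewer events suffice if the couplings are known to be scalar, as in the simplified model, and the electron prong is recognized. The hadronic factor in the rate is then a scalar spectral function, which depends only on $x_1$. The familiar maximal asymmetry
\begin{align}
\frac1\Gamma\frac{d\Gamma}{d\cos\theta_1}=\frac12(1-\kappa\cos\theta_1)
\end{align}
thus holds to all orders in QCD. We set $P=1$, which is exact if the spin axis is taken from the direction of the prompt lepton.

The variable $-\ln[(1-\cos\theta_1)/2]$ is then exponentially distributed, with mean $1/2$ for a Dirac fermion and mean $1$ for a Majorana fermion. Let $U$ be its sum over $N$ events. The likelihood ratio is monotonic in $U$. In the Dirac case $4U$ follows a $\chi^2_{2N}$ distribution, and in the Majorana case $2U$ does. The test of level $\alpha$ therefore has power
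\begin{align}
\label{eq:power}
\Pi_N=\text{Prob}\left(\chi^2_{2N}>\tfrac12\chi^2_{2N;1-\alpha}\right),
\end{align}
where $\chi^2_{2N;1-\alpha}$ is the quantile. For $\alpha=0.05$ and $N=1,\dots,8$, the powers are $0.22$, $0.31$, $0.39$, $0.46$, $0.52$, $0.57$, $0.62$ and $0.66$. The condition $\Pi_N\ge1/2$ gives the last row of Table~\ref{tab:N}.

These numbers can be compared directly with Ref.~\cite{LRSV}, where the LLP reach is defined by three expected same-sign events. A Majorana fermion yields equally many opposite-sign events, and our test uses both. At the same efficiency, the expected sample is thus at least six events. Since $\Pi_N$ is nondecreasing,
\begin{align}
\sum_{N\geq1}e^{-6}\frac{6^N}{N!}\,\Pi_N\ge\sum_{N\geq1}e^{-6}\frac{6^N}{N!}\,\Pi_{\min(N,8)}\simeq0.54\;.
\end{align}
Hence, \emph{wherever the three-event criterion is met, the Dirac version of the simplified model is rejected at 95\% C.L. in more than half of the experiments, with no charge measured}. This applies to MATHUSLA as well as ATLAS/CMS. Events from $pp\to S^0\to\nu F$, which a same-sign search cannot use, would enlarge the sample further.

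The operator-independent test needs about $27/6=4.5$ times this yield. For $m_F\ll m_S$, the cross section scales as $g_L^2g_Q^2/(g_L^2+3g_Q^2)$. The boosted decay length $d=m_Sc\tau/(2m_F)$ scales as $m_F^{-6}(g_Lg_Q)^{-2}$, up to logarithms. The replacement
\begin{align}
g_{L,Q}\to\lambda\,g_{L,Q}\;,\qquad m_F\to\lambda^{-2/3}m_F
\end{align}
therefore multiplies the yield by $\lambda^2$ at fixed $d$. Each three-event point maps to a 27-event point with couplings larger by a factor 2.1 and $m_F$ smaller by a factor 1.65.\footnote{The electron plus missing energy rate also grows by $\lambda^2$. This restricts the rescaling for far detectors, but matters little when $F$ decays well inside ATLAS/CMS.} The main-detector reach $m_F\lesssim200\gev$ of Ref.~\cite{LRSV} thus corresponds to roughly $100\gev$ for this test. At $m_F=100\gev$ and $m_S=1\tev$, any $d\ge2$~cm implies $c\tau\ge4$~mm, and Eq.~\eqref{eq:ell} then gives $T^{0\nu}_{1/2}\gtrsim8\times10^{28}$~yr for all couplings.

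Equation~\eqref{eq:law} treats the jets as partons. If the electron momentum and the total momentum of the vertex are measured, there is also a universal moment that needs no jets. Write $x=x_1$. The term $|A_1|^2$ gives the normalized electron distribution $6x^2(1-x)(1-\kappa\cos\theta_1)$. The terms $|A_{2,3}|^2$ give the Michel form $x^2[3-2x-\kappa(1-2x)\cos\theta_1]$. The averages of $(x-a)\cos\theta_1$ in the two cases are $\frac\kappa3(a-\frac35)$ and $\frac\kappa3(\frac3{10}-\frac a3)$, which agree at $a=27/40$. By Eq.~\eqref{eq:M2},
\begin{align}
\label{eq:inclusive}
\left\langle\left(x_1-\tfrac{27}{40}\right)\cos\theta_1\right\rangle=\frac\kappa{40}
\end{align}
for all couplings. This moment is inclusive over the hadrons, so its QCD corrections can be computed from two-point current correlators. We have not included them.

Finally, two effects could reduce the asymmetry and be mistaken for lepton number violation. The first is active-sterile mixing. It adds the operator $(\bar u_L\gamma^\mu d_L)(\bar e_L\gamma_\mu F_L)$, whose final state does not interfere with those of Eq.~\eqref{eq:J} and whose rate is proportional to $|A_3|^2$ with $\bm s$ reversed. If it accounts for a fraction $r$ of the decays, Eq.~\eqref{eq:law} holds with $\kappa\to(1-2r)\kappa$. Mixing also produces $F\to e\mu\nu$ at about one third of its $eud$ rate, so $r$ can be bounded with data.

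The second is the detector. Equation~\eqref{eq:law} holds point by point in phase space, so it remains universal after any cuts or smearing that treat the three prongs alike. A response that distinguishes the electron from the jets introduces only one parameter, $\omega_e/\omega_q$. In either case the Dirac prediction must be folded with the response. Lost soft prongs and finite jet-axis resolution will change the numbers in Table~\ref{tab:N}, and quantifying this requires a simulation that we have not performed.

\section{Conclusion}

We have extended the complementarity between $\onbb$ decay and LLP searches found in Ref.~\cite{LRSV} to all dimension-6 four-fermion couplings of a singlet to $e$, $u$ and $d$, and removed its reliance on charge identification.

The $\onbb$-decay rate from $F$ exchange obeys the sharp bound in Eq.~\eqref{eq:bound}. In the pion-exchange approximation, ton-scale experiments cannot see it if $c\tau$ exceeds about 1.6~m at $m_F=30\gev$ or 1.4~mm at $m_F=100\gev$.

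Lepton number violation in this region can be tested with the directions of the three decay prongs. They determine a variable with mean $\langle\xi\rangle=0.0927\,P(1-2f)$ for all couplings. With ideal reconstruction, about 27 events give a median 95\% C.L. rejection of every lepton-number-conserving theory in the class, and five suffice for scalar couplings. A reliable charge measurement would need fewer events. Without one, a detector that only tracks particles can still test whether lepton number is conserved.

\end{document}
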